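# A short proof of the corona theorem for homogeneous subsets of Lipschitz graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the corona theorem for the complement of a homogeneous subset of a Lipschitz graph from Carleson's theorem for the disc and one $L^1$ inequality for test functions. The inequality is proved from textbook facts by an absorption argument.

## 1. The theorem and what is new

Let $A:\mathbb R\to\mathbb R$ be $M$-Lipschitz, and let $E$ be a nonempty closed subset of its graph $\{x+iA(x)\}$. Assume that $E$ is *homogeneous*: for some $\varepsilon_0>0$,
$$
\Lambda(E\cap B(z,r))\ge \varepsilon_0 r\qquad(z\in E,\ r>0),
$$
where $\Lambda$ is length. Put $\Omega=\mathbb C\setminus E$. Since $E$ is unbounded, $\Omega$ is also the complement of the closure of $E$ in the sphere. (For empty $E$, the theorem below is trivial by Liouville's theorem.)

**Theorem.** *Let $f_1,\dots,f_n\in H^\infty(\Omega)$ satisfy $0<\mu\le\max_j|f_j|\le1$ on $\Omega$. Then there are $g_1,\dots,g_n\in H^\infty(\Omega)$ with $\sum_j f_jg_j=1$ and*
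$$\|g_j\|_\infty\le C(M,\varepsilon_0)\,nN^2 .$$

Here $N=N(n,\mu)\ge1$ is the constant in the following result, transferred from the disc by the Riemann mapping theorem.

**Carleson's theorem [1].** *If $U\subsetneq\mathbb C$ is a simply connected domain and $f_1,\dots,f_n\in H^\infty(U)$ satisfy $0<\mu\le\max_j|f_j|\le 1$, then there are $g_j\in H^\infty(U)$ with $\sum_j f_jg_j=1$ and $\|g_j\|_\infty\le N(n,\mu)$.*

### Previous results

Carleson [2] proved the corona theorem for complements of homogeneous subsets of a line, and Jones and Marshall [6] gave another proof. Garnett and Jones [4] removed homogeneity for subsets of a line, and Moore [8] extended their result to $C^{1+\alpha}$ curves.

For homogeneous subsets of Lipschitz graphs the theorem is due to NewDelman [9], who also reports an unpublished proof by Jones. NewDelman's is the simplest proof I know in this generality, although I have not been able to search the recent literature. Besides Carleson's theorem, it uses:

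- a reduction to finitely many straight gaps;
- Muckenhoupt weight estimates for conformal maps;
- Carleson contours and interpolating sequences in reflected domains;
- infinitely many $\bar\partial$ corrections, controlled by coupled nonlinear recurrences.

### What is new

The present proof needs none of these four ingredients. Define
$$
K=\{x:x+iA(x)\in E\},\qquad \rho(x)=\operatorname{dist}(x,K),
$$
$$
S=\{x+iy:A(x)<y<A(x)+\rho(x)\},
$$
and let $m$ be area measure. They are replaced by one inequality.

**Proposition.** *There is $C_0=C_0(M,\varepsilon_0)$ such that*
$$
\int_S\frac{|\psi(x+iy)|}{\rho(x)}\,dm\le C_0\int_\Omega|\bar\partial\psi|\,dm
\qquad\text{for all }\psi\in C_c^\infty(\Omega).\tag{1}
$$

By Hahn–Banach, (1) gives the Theorem with a single $\bar\partial$ correction, and hence with the explicit bound above.

To prove (1), we use the graphs of $A+t\rho$, all of which contain $E$. Up to an error $C\|\bar\partial\psi\|_{L^1}$, the mass of $\psi$ on the band $2<t<3$ is at most half its mass on the band $0<t<1$. The same holds with the bands exchanged, so both masses are controlled by the error.

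### Credit and tools

From [9] I take the use of two overlapping simply connected domains and of an exponential of harmonic measure as a weight. Such weights go back to Carleman. The correction formula in §4 is Hörmander's [5], and solving $\bar\partial$ by duality is classical. Inequality (1) is related in spirit to Zinsmeister's work on Hardy spaces of Denjoy domains [10].

The lemmas of §2 are variants of classical estimates: the $H^1$ maximal theorem on Lipschitz domains (see [7]) and the harmonic measure estimate of Lavrentiev and Dahlberg (see [3]). I prove both directly, adapting the usual proofs of the $H^1$ maximal theorem and of Kolmogorov's conjugate function theorem.

Apart from Carleson's theorem, we use only elementary complex analysis, Hahn–Banach, Weyl's lemma and three textbook facts.

- **(a)** In a Jordan domain on the sphere, the Dirichlet problem is solvable for continuous boundary data.
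- **(b)** If $q$ is bounded, measurable and compactly supported, its Cauchy transform $v(z)=\frac1\pi\int\frac{q(w)}{z-w}\,dm(w)$ is continuous, tends to $0$ at infinity, and satisfies $\bar\partial v=q$ as distributions.
- **(c)** (Hardy–Littlewood.) For $P_\eta(x)=\eta/(x^2+\eta^2)$, the operator $f\mapsto\sup_{\eta>0}P_\eta*|f|$ is bounded on $L^2(\mathbb R)$.

## 2. Two estimates above a Lipschitz graph

Homogeneity plays no role in this section. Let $a:\mathbb R\to\mathbb R$ be $L$-Lipschitz and let $G=\{x+iy:y>a(x)\}$. This is a Jordan domain on the sphere, with boundary $\partial G\cup\{\infty\}$. We use the coordinates
$$Z(x,h)=x+i(a(x)+h).$$
The map $Z$ preserves area, and both $Z$ and $Z^{-1}$ are $(1+L)$-Lipschitz. A tilde denotes a harmonic conjugate in $G$, and $\lesssim$ hides constants depending only on $L$. Put
$$
\|\psi\|_\partial=\int_{\mathbb R}|\psi(Z(x,0))|\,dx,\qquad
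\|\psi\|_\rho=\int_0^3\!\!\int_{\mathbb R}|\psi(Z(x,t\rho(x)))|\,dx\,dt .
$$

**Lemma 1.** *If $\psi$ is smooth near $\overline G$ and vanishes for large $|z|$, then*
$$\|\psi\|_\rho\lesssim\|\psi\|_\partial+\int_G|\bar\partial\psi|\,dm .$$

*Proof.* For $w=Z(\xi,\eta)\in G$, put $w^*=Z(\xi,-\eta)$ and
$$
k_w(z)=\frac1{z-w}-\frac1{z-w^*}=\frac{2i\eta}{(z-w)(z-w^*)} .
$$
Let $z=Z(x,h)$ with $h\ge0$, and let $r=|(x-\xi,h-\eta)|$. Then $|z-w|\gtrsim r$ and $|z-w^*|\gtrsim|x-\xi|+\eta$, so
$$
|k_w(z)|\lesssim
\begin{cases}P_\eta(x-\xi),& r\ge\eta/2,\\ 1/r,& r<\eta/2.\end{cases}\tag{2}
$$
It follows that
$$\|k_w\|_\partial+\|k_w\|_\rho\lesssim1\qquad(w\in G).\tag{3}$$
Indeed, the region $r\ge\eta/2$ contains $\partial G$, and it contributes $\lesssim1$ to both norms because $\int P_\eta=\pi$. In the region $r<\eta/2$, the relation $h=t\rho(x)$ with $t\le3$ forces $\rho(x)>\eta/6$. There $dt=dh/\rho(x)\le6\,dh/\eta$, so this region contributes $\lesssim\eta^{-1}\iint_{r<\eta/2}r^{-1}\,dx\,dh=\pi$.

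Now write $\psi=F+v$, where
$$v(z)=\frac1\pi\int_G k_w(z)\,\bar\partial\psi(w)\,dm(w).$$
By (3) and Fubini's theorem, $\|v\|_\partial+\|v\|_\rho\lesssim\int_G|\bar\partial\psi|\,dm$. It therefore suffices to prove $\|F\|_\rho\lesssim\|F\|_\partial$.

The function $v$ is the Cauchy transform of the odd extension of $\bar\partial\psi|_G$ under the area-preserving reflection $w\mapsto w^*$. By (b) and Weyl's lemma, $F$ is holomorphic in $G$, continuous on $\overline G$, and tends to $0$ at infinity.

For $\sigma>0$, let $V$ solve the Dirichlet problem in $G$ with data $\frac12\log(|F|+\sigma)$, and put $Q=e^{V+i\tilde V}$. Then $Q$ is bounded, and $|F|\le|Q|^2$ by the maximum principle applied to $F/Q^2$. Since $k_w(z)=O(|z|^{-2})$, Cauchy's formula gives
$$
Q(w)=\frac1{2\pi i}\int_{\partial G+i\tau}Q(z)k_w(z)\,dz\qquad(0<\tau<\eta/2).
$$
Take absolute values and use (2). Letting $\tau\to0$ and then $\sigma\to0$, we get by dominated convergence
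$$
|F(Z(\xi,\eta))|^{1/2}\lesssim\int_{\mathbb R} P_\eta(x-\xi)\,|F(Z(x,0))|^{1/2}\,dx .
$$
Squaring and applying (c) yields
$$
\|F\|_\rho\le3\int_{\mathbb R}\sup_{\eta>0}|F(Z(\xi,\eta))|\,d\xi\lesssim\|F\|_\partial .\qquad\blacksquare
$$

**Lemma 2.** *There is $\theta=\theta(L)>0$ with the following property. If $u$ is positive and harmonic in $G$ and continuous on $\overline G$, then for every $z_0=Z(x_0,h_0)\in G$,*
$$
\int_{|x-x_0|\le2h_0}u(Z(x,0))^\theta\,dx\lesssim h_0\,u(z_0)^\theta .
$$

*Proof.* Let $J=[x_0-2h_0,x_0+2h_0]$ and $H=u+i\tilde u$, with $\tilde u(z_0)=0$. Since $\operatorname{Re}H>0$, the Schwarz lemma gives, at $z=Z(x,h)\in G$,
$$
\left|\frac{H'(z)}{H(z)}\right|\le\frac2{\operatorname{dist}(z,\partial G)}\le\frac\beta h,\qquad \beta=2(1+L).
$$
Integrating from $z_0$ along the curve $h=h_0$ and then vertically downwards, we obtain
$$
|H(Z(x,h))|\lesssim u(z_0)\,(h_0/h)^\beta\qquad(x\in J,\ 0<h\le h_0).\tag{4}
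$$

Choose $\theta>0$ with $\beta\theta\le\frac12$ and $\alpha:=\theta\pi/2+\arctan L<\pi/2$. For $0<\tau<h_0$, let $\gamma$ be the bottom side of the box $Z(J\times[\tau,h_0])$, oriented from left to right. On $\gamma$ we have $dz=(1+ia'(x))\,dx$, and the principal power $H^\theta$ satisfies $|\arg(H^\theta(1+ia'))|\le\alpha$ almost everywhere. Hence
$$
\cos\alpha\int_J u(Z(x,\tau))^\theta\,dx\le\operatorname{Re}\int_\gamma H^\theta\,dz .
$$
By Cauchy's theorem we may replace $\gamma$ by the other three sides of the box. By (4), the right side is then
$$
\lesssim u(z_0)^\theta\Big(h_0+\int_0^{h_0}(h_0/h)^{1/2}\,dh\Big)=3h_0\,u(z_0)^\theta .
$$
Let $\tau\to0$. $\blacksquare$

## 3. Proof of the Proposition

In this section constants depend only on $M$ and $\varepsilon_0$. Projecting the homogeneity condition to the real axis gives
$$
|K\cap[x-r,x+r]|\ge\varepsilon r\qquad(x\in K,\ r>0),\qquad\varepsilon=\frac{\varepsilon_0}{\sqrt{1+M^2}}.\tag{5}
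$$
Fix $\psi\in C_c^\infty(\Omega)$ and put
$$
I(t)=\int_{\mathbb R}\big|\psi\big(x+i(A(x)+t\rho(x))\big)\big|\,dx,\qquad D=\int_\Omega|\bar\partial\psi|\,dm .
$$
The function $I$ is bounded because $\psi$ is bounded and has compact support. We claim that, for either sign,
$$
\int_1^3 I(s\pm t)\,dt\le\tfrac12I(s)+CD\qquad(|s|\le3).\tag{6}
$$
Rotating $E$ and $\psi$ by $z\mapsto-z$ preserves the hypotheses and $D$, and replaces $I(t)$ by $I(-t)$. So it suffices to treat the plus sign.

**The weight.** Apply §2 with $a=A+s\rho$ and $L=M+3$. Since $\rho=0$ on $K$, we have $E=Z(K\times\{0\})\subset\partial G$. The sets $E\cup\{\infty\}$ and $\partial G\cap\operatorname{supp}\psi$ are disjoint and compact in the sphere. By (a), there is therefore a harmonic function $u$ in $G$, continuous up to the boundary, with
$$
0\le u\le1,\qquad u=1\ \text{ on }E,\qquad u=0\ \text{ on }\partial G\cap\operatorname{supp}\psi .
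$$
It is positive in $G$ by the minimum principle. Moreover, there is $c=c(M,\varepsilon_0)\in(0,1]$ such that
$$
u(Z(x,t\rho(x)))\ge c\qquad(x\in\mathbb R,\ t\ge1).\tag{7}
$$
Indeed, for $x\in K$ the left side equals $1$. For $x\notin K$, put $h=t\rho(x)$. Some point of $K$ lies within distance $h$ of $x$, so (5) gives $|K\cap[x-2h,x+2h]|\ge\varepsilon h$. Lemma 2 then gives $\varepsilon\lesssim u(Z(x,h))^\theta$, which proves (7).

**Proof of (6).** Let $H=u+i\tilde u$ and $\lambda,\tau>0$. Apply Lemma 1 to $\psi(z)e^{\lambda H(z+i\tau)}$. The exponential factor is holomorphic near $\overline G$ and has modulus $e^{\lambda u(z+i\tau)}\le e^\lambda$. Letting $\tau\to0$, we get
$$
\|\psi e^{\lambda u}\|_\rho\le C_1\big(\|\psi e^{\lambda u}\|_\partial+e^\lambda D\big),\qquad C_1=C_1(M).
$$
On $\partial G$ we have $\psi e^{\lambda u}=\psi$, so $\|\psi e^{\lambda u}\|_\partial=I(s)$. Using (7) on the left side gives
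$$
e^{\lambda c}\int_1^3I(s+t)\,dt\le C_1\big(I(s)+e^\lambda D\big).
$$
Choosing $\lambda=\lambda(M,\varepsilon_0)$ with $e^{\lambda c}\ge2C_1$ proves (6).

**Absorption.** Put $X=\int_0^1I(t)\,dt$ and $Y=\int_2^3I(t)\,dt$. For $s\in[0,1]$, the interval $[s+1,s+3]$ contains $[2,3]$. For $s\in[2,3]$, the interval $[s-3,s-1]$ contains $[0,1]$. Integrating (6) over these two ranges of $s$, with the plus and minus sign respectively, gives
$$
Y\le\tfrac12X+CD,\qquad X\le\tfrac12Y+CD .
$$
Since $X$ and $Y$ are finite, $X\le2CD$. The substitution $y=A(x)+t\rho(x)$ for $x\notin K$, together with $\psi=0$ on $E$, shows that $X$ is the left side of (1). $\blacksquare$

## 4. Proof of the Theorem

**Solving $\bar\partial$.** Let $W(x+iy)=1/\rho(x)$ on $S$, and $W=0$ elsewhere. Suppose that $q$ is measurable on $\Omega$ and $|q|\le BW$ for a constant $B$. By (1), $q$ is locally integrable in $\Omega$, and
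$$
\bar\partial\psi\longmapsto-\int_\Omega q\psi\,dm\qquad(\psi\in C_c^\infty(\Omega))
$$
is a well-defined linear functional of norm at most $C_0B$ on a subspace of $L^1(\Omega)$. By Hahn–Banach it is given by integration against some $b\in L^\infty(\Omega)$. That is,
$$
\bar\partial b=q\ \text{ in }\Omega\text{ as distributions},\qquad\|b\|_\infty\le C_0B.\tag{8}
$$

**Patching.** The sets
$$
U^+=\{y>A(x)-\rho(x)\},\qquad U^-=\{y<A(x)+2\rho(x)\}
$$
are simply connected domains with union $\Omega$. Carleson's theorem gives $g_j^\pm\in H^\infty(U^\pm)$ with $\sum_jf_jg_j^\pm=1$ and $|g_j^\pm|\le N$.

Define $\chi:\Omega\to[0,1]$ by
$$
\chi(x+iy)=\begin{cases}0,&y\le A(x),\\ (y-A(x))/\rho(x),&x+iy\in S,\\ 1,&y\ge A(x)+\rho(x).\end{cases}
$$
The first and last cases overlap only on $E$, so $\chi$ is well defined. Near a point of $\Omega$ with $x\in K$ it is constant. Near any other point it is a truncation of the locally Lipschitz function $(y-A(x))/\rho(x)$. Thus $\chi$ is locally Lipschitz, and differentiation gives $|\bar\partial\chi|\le(M+2)W$ almost everywhere.

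The supports of $\chi$ and $1-\chi$, relative to $\Omega$, lie in $U^+$ and $U^-$ respectively. Hence
$$\varphi_j=\chi g_j^++(1-\chi)g_j^-$$
is a well-defined, locally Lipschitz function on $\Omega$, and
$$
\sum_jf_j\varphi_j=1,\qquad|\varphi_j|\le N,\qquad|\bar\partial\varphi_j|\le2N(M+2)W .
$$

**Correcting.** By (8), there are functions $b_{jk}$ with
$$\bar\partial b_{jk}=\varphi_j\,\bar\partial\varphi_k,\qquad\|b_{jk}\|_\infty\le2(M+2)C_0N^2.$$
Set
$$
g_j=\varphi_j+\sum_k(b_{jk}-b_{kj})f_k .
$$
By antisymmetry, $\sum_jf_jg_j=1$. Since $\sum_kf_k\varphi_k=1$ and $\sum_kf_k\bar\partial\varphi_k=0$, we have
$$
\bar\partial g_j=\bar\partial\varphi_j+\varphi_j\sum_kf_k\,\bar\partial\varphi_k-\Big(\sum_kf_k\varphi_k\Big)\bar\partial\varphi_j=0 .
$$
By Weyl's lemma, each $g_j$ agrees almost everywhere with a holomorphic function on $\Omega$. By continuity these holomorphic functions satisfy $\sum_jf_jg_j=1$ everywhere, and
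$$\|g_j\|_\infty\le N+4(M+2)C_0\,nN^2 .\qquad\blacksquare$$
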